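\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theo}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{claim}[lemma]{Claim}

\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Fout}{\F_{\mathrm{out}}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\ex}{\operatorname{ex}}

\title{Exact Bounds for Disjointly Representable Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(r,k)$ denote the largest size of a family of $r$-sets, on an arbitrary ground set, in which one cannot find $k$ members each having a point that lies in none of the other $k-1$. In 1984 Frankl and Pach proved that
$$
\ex\big(r+k-1,K_k^{k-1}\big)\le f(r,k)\le\binom{r+k-1}{r}\;,
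$$
where the left side is the Tur\'an number of the complete $(k-1)$-uniform hypergraph on $k$ vertices. They conjectured that the lower bound is the truth.

We prove this conjecture for every $r$ and all $k\ge k_0(r)$, and show that in this range every extremal family has a ground set of size $r+k-1$. For all $r$ and $k$ we improve the upper bound to $(1-1/k)\binom{r+k-1}{r}$, which is exact whenever a Steiner system $S(r-1,r,r+k-1)$ exists. The proofs rely on a refinement of Bollob\'as's Two Families Theorem, obtained by adding extra events to its random ordering proof; these resemble the dummy pairs of Moshkovitz and Shapira.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many extremal problems ask for a bound on a set system that does not depend on the size of its ground set. The standard tool for such problems is the Two Families Theorem of Bollob\'as~\cite{Bol}. Call $(A_1,B_1),\ldots,(A_m,B_m)$ an \emph{$(r,s)$-system} if $|A_i|=r$ and $|B_i|=s$ for all $i$, and $A_i$ is disjoint from $B_j$ exactly when $i=j$. The theorem says that an $(r,s)$-system has at most $\binom{r+s}{r}$ pairs. See~\cite{Cal,HW,SW} for some recent variants.

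Our starting point is a refinement of this theorem, which we will use to study a conjecture of Frankl and Pach~\cite{FP}. It takes into account the sets $A_j$ that meet $B_i$ in only one point.

\begin{definition}\label{def:kernel}
Given an $(r,s)$-system and a point $x\in B_i$, the \emph{kernel} $K(A_i,x)$ is the intersection of all the sets $A_j$ that satisfy $A_j\cap B_i\subseteq\{x\}$.
\end{definition}

One of these sets is $A_i$ itself, so $K(A_i,x)\subseteq A_i$.

\begin{theo}\label{thm:two}
For all $r,s\ge1$, every $(r,s)$-system satisfies
$$
\sum_{i=1}^m\ \sum_{x\in B_i}\frac{1}{r+1-|K(A_i,x)|}\le\binom{r+s}{r+1}\;.
$$
\end{theo}

Since $\binom{r+s}{r+1}=\frac{s}{r+1}\binom{r+s}{r}$, ignoring the kernels gives back Bollob\'as's bound.

\subsection{Background on disjointly representable sets}

Sets $F_1,\ldots,F_k$ are \emph{disjointly representable} if there are points $x_1,\ldots,x_k$, their \emph{representatives}, such that $x_i\in F_j$ exactly when $i=j$. In other words, none of the sets is contained in the union of the others. We call a family \emph{$k$-free} if no $k$ of its members are disjointly representable, and we write $f(r,k)$ for the largest size of a $k$-free family of $r$-sets.

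Frankl and Pach~\cite{FP} introduced this function and related it to Tur\'an's hypergraph problem. A \emph{covering} of a set $Y$ is a family of $r$-subsets of $Y$ such that every $(r-1)$-subset of $Y$ lies in one of them. Let $\cov(n,r)$ be the smallest size of a covering of an $n$-set. When $n=r+k-1$, deleting a covering from the family of all $r$-subsets of an $n$-set leaves a $k$-free family (see Lemma~\ref{lem:small}). Passing to complements of sets shows that the number of remaining sets, for a smallest covering, is a Tur\'an number:\footnote{As usual, $\ex(n,K_k^{k-1})$ is the largest number of $(k-1)$-subsets of an $n$-set that one can choose without choosing all the $(k-1)$-subsets of some $k$-set.}
$$
\binom nr-\cov(n,r)=\ex\big(n,K_k^{k-1}\big)\;.
$$
Frankl and Pach proved that
\begin{equation}\label{eq:FP}
\ex\big(r+k-1,K_k^{k-1}\big)\le f(r,k)\le\binom{r+k-1}{r}\;,
\end{equation}
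and conjectured that nothing is gained by using more than $r+k-1$ points.

\begin{conj}[Frankl and Pach]\label{conj:FP}
For all $r,k\ge2$ we have $f(r,k)=\ex\big(r+k-1,K_k^{k-1}\big)$.
\end{conj}

They confirmed it for $k=3$ and for $r=2$. F\"uredi and Tuza~\cite{FT} showed that if sets of size \emph{at most} $r$ are allowed then the answer is exactly $\binom{r+k-1}{r}$, so any improvement of the upper bound in~(\ref{eq:FP}) has to exclude their non-uniform examples. Related problems were studied by Balogh, Keevash and Sudakov~\cite{BKS}. To our knowledge, (\ref{eq:FP}) has remained the best general estimate for $r\ge3$ and $k\ge4$.

\subsection{New bounds for $f(r,k)$}

Our main result proves Conjecture~\ref{conj:FP} for each $r$ with at most finitely many exceptional $k$, and identifies the extremal families.

\begin{theo}\label{thm:main}
For every $r\ge2$ there is $k_0$ such that for all $k\ge k_0$,
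$$
f(r,k)=\ex\big(r+k-1,K_k^{k-1}\big)=\binom{r+k-1}{r}-\cov(r+k-1,r)\;.
$$
Moreover, every $k$-free family of this size consists of the $r$-subsets of an $(r+k-1)$-set that lie outside some smallest covering.
\end{theo}

The proof does not use the value of $\cov(n,r)$, but where that value is known we get an explicit formula. For example, the theorem of Fort and Hedlund~\cite{FH} that $\cov(n,3)=\lceil\frac n3\lceil\frac{n-1}2\rceil\rceil$ gives, for all large $k$,
$$
f(3,k)=\binom{k+2}{3}-\left\lceil\frac{k+2}{3}\left\lceil\frac{k+1}{2}\right\rceil\right\rceil\;.
$$

We do not prove the conjecture in full when $k$ is small compared to $r$. We do, however, improve~(\ref{eq:FP}) for all values of the parameters.

\begin{theo}\label{thm:general}
For all $r\ge1$ and $k\ge2$,
$$
f(r,k)\le\left(1-\max\left\{\frac1k\,,\ \frac{r}{(r+1)(k-1)}\right\}\right)\binom{r+k-1}{r}\;.
$$
\end{theo}

On a ground set of size $r+k-1$, the two terms in the maximum are the trivial counting bound for coverings and de Caen's bound~\cite{dC} for Tur\'an numbers. The point of Theorem~\ref{thm:general} is that both hold on every ground set. It has the following consequences.

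\begin{itemize}
\item It gives $f(r,3)\le\lfloor(r+2)^2/4\rfloor$ and $f(2,k)\le\lfloor(k^2-1)/2\rfloor$, the two exact values found in~\cite{FP}.
\item A Steiner system $S(r-1,r,r+k-1)$ is a covering of size $\frac1k\binom{r+k-1}{r}$, so Conjecture~\ref{conj:FP} holds whenever one exists. By the theorems of Kirkman and Hanani~\cite{Han}, this includes $r=3$ and $r=4$ for every $k$ coprime to $6$.
\item Pikhurko~\cite{Pik} proved that $\ex(n,K_k^{k-1})\ge(1-c/k)\binom{n}{k-1}$ for an absolute constant $c$. Hence $f(r,k)=(1-\Theta(1/k))\binom{r+k-1}{r}$, uniformly in $r$.
\end{itemize}

\subsection{Proof overview}

Our argument resembles an idea due to Moshkovitz and Shapira~\cite{MS}, who trace it to Blokhuis~\cite{Blo}. To sharpen the bound given by a Two Families Theorem, they first extend the system by dummy pairs, which use up part of that bound. In our setting the natural dummy pairs come from exchanging two points. If $z\in K(A_i,x)$ then\footnote{We write $X+x$ for $X\cup\{x\}$ and $X-x$ for $X\setminus\{x\}$.}
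$$
(A_i-z+x,\ B_i-x+z)
$$
is a pair of disjoint sets whose second member meets every $A_j$. Unlike in~\cite{MS}, different dummy pairs need not be compatible with one another. They correspond to extra events that we add inside the random ordering proof of Lubell and Katona~\cite{Kat,Lub}. This gives Theorem~\ref{thm:two}. A $k$-free family supplies at least $r$ dummy pairs for each member, and Theorem~\ref{thm:general} follows.

For Theorem~\ref{thm:main} we use the fact that an extremal family leaves almost no room for further dummy pairs. This forces nearly all of its members into a set $Y$ of exactly $r+k-1$ points. The $r$-subsets of $Y$ that are missing from the family form a covering. We show that members not contained in $Y$ make this covering wasteful, so that it can be shrunk by more than the number of such members.

\paragraph*{Organization:}
Theorems~\ref{thm:two} and~\ref{thm:general} are proved in Section~\ref{sec:two}, and Theorem~\ref{thm:main} in Section~\ref{sec:main}. In Section~\ref{sec:conclude} we discuss what remains open.

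\section{A Two Families Theorem with Kernels}\label{sec:two}

Suppose the ground set is linearly ordered. Say that a set $A$ \emph{beats} a set $A'\ne A$ if the last point of their symmetric difference belongs to $A'$. This is the colexicographic order, which is total. So in a nonempty finite family exactly one member beats all the others, and we say that it \emph{wins}. A set \emph{precedes} another if all its points come before all the points of the other.

\begin{claim}\label{cl:win}
In an $(r,s)$-system, let $x\in B_i$. If $A_i+x$ precedes $B_i-x$, and $A_i\setminus K(A_i,x)$ precedes $x$, then $A_i$ wins among $A_1,\ldots,A_m$.
\end{claim}
\begin{proof}
Let $j\ne i$. If $A_j$ contains a point of $B_i-x$, then this point comes after all of $A_i$, so $A_i$ beats $A_j$. Otherwise $A_j\cap B_i=\{x\}$, and hence $K(A_i,x)\subseteq A_j$. Then $A_i\setminus A_j$ precedes the point $x\in A_j\setminus A_i$, and again $A_i$ beats $A_j$.
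\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Order the ground set uniformly at random, and let $W(i,x)$ be the event that both conditions of Claim~\ref{cl:win} hold. The first condition has probability $\binom{r+s}{r+1}^{-1}$, and it is independent of the order inside $A_i+x$. Hence
$$
\Pr[W(i,x)]=\binom{r+s}{r+1}^{-1}\cdot\frac{1}{r+1-|K(A_i,x)|}\;.
$$
If $W(i,x)$ occurs then $A_i$ is the winner and $x$ is the first point of $B_i$. So these events are pairwise disjoint, and their probabilities sum to at most $1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}\label{ssec:general}

For the rest of the paper we put
$$
s=k-1\;,\qquad n=r+s\;,\qquad N=\binom nr\;.
$$
Let $\F$ be a $k$-free family of $r$-sets. We may assume it is finite, since the bound we prove then applies to every finite subfamily. As in~\cite{FP}, we turn $\F$ into an $(r,s)$-system. For $F\in\F$, every other member has a point outside $F$. Let $T$ be an inclusion-minimal set that avoids $F$ and meets all other members. By minimality, for each $x\in T$ some member meets $T$ in $x$ alone. These members are disjointly representable, so $|T|\le s$. Add new points to $T$, if necessary, to get a set $T_F$ of size exactly $s$. The pairs $(F,T_F)$ form an $(r,s)$-system, and from now on all kernels refer to it.

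\begin{claim}\label{cl:kernels}
For every $F\in\F$ and $z\in F$ there is $x\in T_F$ with $z\in K(F,x)$.
\end{claim}
\begin{proof}
Otherwise, for every $x\in T_F$ there is a member $F_x$ with $F_x\cap T_F\subseteq\{x\}$ and $z\notin F_x$. As $F_x\ne F$, we have $F_x\cap T_F=\{x\}$. But then $F$ and the $s$ sets $F_x$ are disjointly representable, with $z$ representing $F$ and $x$ representing $F_x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix $F\in\F$ and write $\kappa_x=|K(F,x)|$. By Claim~\ref{cl:kernels}, $\sum_{x\in T_F}\kappa_x\ge r$. Every integer $0\le\kappa\le r$ satisfies $\frac1{r+1-\kappa}\ge\frac1{r+1}+\frac{\kappa}{r(r+1)}$. This inequality and Cauchy--Schwarz give, respectively,
$$
\sum_{x\in T_F}\frac1{r+1-\kappa_x}\ge\frac{s+1}{r+1}
\qquad\text{and}\qquad
\sum_{x\in T_F}\frac1{r+1-\kappa_x}\ge\frac{s^2}{s(r+1)-r}\;.
$$
The right side in Theorem~\ref{thm:two} equals $sN/(r+1)$. Therefore $|\F|\le\frac{s}{s+1}N$ and $|\F|\le\big(1-\frac{r}{s(r+1)}\big)N$.
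\end{proof}

We will also use the crude consequence
\begin{equation}\label{eq:crude}
f(i,j+1)\le\binom{i+j}{i}\le(j+1)^i\qquad\text{for all } i,j\ge1\;.
\end{equation}

\section{The Exact Bound}\label{sec:main}

Throughout this section $r\ge2$ is fixed and $k\to\infty$. The constants and rates implicit in $O$, $\Omega$ and $o$ depend only on $r$. We begin with the construction of Frankl and Pach.

\begin{lemma}\label{lem:small}
Let $|Y|=n$. A family $\F\subseteq\binom Yr$ is $k$-free if and only if $\binom Yr\setminus\F$ is a covering of $Y$.
\end{lemma}
\begin{proof}
A set $X\subseteq Y$ of $k$ representatives leaves a set $C=Y\setminus X$ of only $r-1$ other points. So the only $r$-sets that $X$ can represent are the $k$ sets $C+x$ with $x\in X$, and it does represent them. Thus $\F$ is $k$-free exactly when every $(r-1)$-subset of $Y$ lies in an $r$-subset of $Y$ that is not in $\F$.
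\end{proof}

In particular $f(r,k)\ge N-\cov(n,r)$. All we need to know about the covering number is the following standard estimate.

\begin{claim}\label{cl:cov}
$\cov(n,r)\le N/k+2\binom n{r-2}$.
\end{claim}
\begin{proof}
Choose $a\in\mathbb{Z}_n$ such that at most $N/n\le N/k$ of the $r$-subsets of $\mathbb{Z}_n$ have sum $a$, and take these sets. An $(r-1)$-set $C$ is left uncovered only if some $c\in C$ satisfies $2c+\sum_{c'\in C-c}c'=a$. Given $C-c$, this equation has at most two solutions $c$. Now add one $r$-set for each uncovered $C$.
\end{proof}

From now on $\F$ is a $k$-free family of $r$-sets with
\begin{equation}\label{eq:large}
|\F|\ge N-\cov(n,r)\ge\frac skN-O(n^{r-2})\;.
\end{equation}
By Lemma~\ref{lem:small}, Theorem~\ref{thm:main} will follow once we show that all members of $\F$ lie in one set of size $n$.

\subsection{Adding more dummy pairs}

For an $(r-1)$-set $C$, let $d(C)$ be the number of members of $\F$ containing it. These members are disjointly representable, so $d(C)\le s$. The next lemma says that equality is typical.

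\begin{lemma}\label{lem:degrees}
$\sum_C d(C)\big(s-d(C)\big)=O(n^{r-1})$, where the sum is over all $(r-1)$-sets.
\end{lemma}
\begin{proof}
Give the points, including those added to the sets $T_F$, independent uniform times in $[0,1]$, and order them by time. For $F\in\F$, $z\in F$ and $x\in T_F$, define two events:
\begin{itemize}
\item $E(F)$: the set $F$ precedes $T_F$.
\item $E(F,z,x)$: the order on $F\cup T_F$ starts with the points of $F-z$, followed by $x$ and then by $z$.
\end{itemize}
Their probabilities are $1/N$ and $1/(rsN)$. For a fixed $F$ all these events are pairwise disjoint.

Using Claim~\ref{cl:kernels}, choose for each $z\in F$ a point $x(F,z)\in T_F$ whose kernel contains $z$. Call the events $E(F)$ and $E(F,z,x(F,z))$ \emph{basic}. By Claim~\ref{cl:win} each of them implies that $F$ wins, so all basic events are pairwise disjoint. By~(\ref{eq:large}), the probability that none of them occurs is
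\begin{equation}\label{eq:leftover}
1-\frac{|\F|}{N}\Big(1+\frac1s\Big)=O(n^{-2})\;.
\end{equation}

Call a triple $(F,z,x)$ \emph{spare} if $x\ne x(F,z)$ and $F-z+x\notin\F$. The members other than $F$ that contain $F-z$ have the form $F-z+x$ with $x\in T_F$. None of them has $x=x(F,z)$, since it would then have to contain $z$. So for given $F$ and $z$ there are exactly $s-d(F-z)$ spare triples, and the sum in the lemma is the total number of spare triples.

We claim that every spare triple satisfies
\begin{equation}\label{eq:spare}
\Pr\big[E(F,z,x)\text{ occurs and }F\text{ wins}\big]=\Omega(n^{-r-1})\;.
\end{equation}
The events in~(\ref{eq:spare}) are disjoint from one another and from the basic events, so the lemma will follow from~(\ref{eq:leftover}).

Put $X=F+x$ and $\theta=2^{-r-3}$, and call a point \emph{early} if its time is at most $\theta/n$. Consider the following conditions.
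\begin{enumerate}
\item All points of $X$ are early, and the last two of them are $x$ and $z$, in this order.
\item No point of $T_F-x$ is early.
\item Every member $F'\not\subseteq X$ has a point outside $X$ that is not early.
\end{enumerate}
The first has probability $\Omega(n^{-r-1})$ and is independent of the other two, which concern points outside $X$. The second fails with probability at most $\theta$. For the third, let $P\subseteq X$ have size less than $r$. The sets $F'\setminus P$ with $F'\cap X=P$ form a $k$-free family, so by~(\ref{eq:crude}) there are at most $n^{r-|P|}$ of them. Hence the third condition fails with probability at most $\sum_P\theta^{r-|P|}\le2^{r+1}\theta=1/4$. So all three hold with probability $\Omega(n^{-r-1})$.

Suppose they do. The first two imply $E(F,z,x)$. By the first and third, $F$ beats every member not contained in $X$. As $X-z\notin\F$, any other member inside $X$ equals $X-z'$ for some $z'\in F-z$, and $F$ beats it because $z'$ comes before $x$. This proves~(\ref{eq:spare}).
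\end{proof}

\subsection{Finding the ground set}

Let $\deg(v)$ be the number of members of $\F$ containing the point $v$, and define
$$
Y=\Big\{v:\ \deg(v)\ge\big(1-n^{-1/2}\big)\frac{s^{r-1}}{(r-1)!}\Big\}\;,\qquad
\Fout=\{F\in\F: F\not\subseteq Y\}\;,\qquad
\M=\binom Yr\setminus\F\;.
$$

\begin{claim}\label{cl:fewout}
$|\Fout|=o(n^{r-1})$.
\end{claim}
\begin{proof}
Fix $v\notin Y$ with $\deg(v)>0$, and put $\Delta_v=\sum_{C\ni v}d(C)(s-d(C))$. Let $L$ be the set of tuples $(v_1,\ldots,v_{r-1})$ with $\{v,v_1,\ldots,v_{r-1}\}\in\F$. Then $|L|=(r-1)!\deg(v)<(1-n^{-1/2})s^{r-1}$.

Start from a uniformly random tuple of $L$ and perform steps $i=1,\ldots,r-1$. In step $i$, let $C$ consist of $v$ and all current coordinates except the $i$th. Each of the $d(C)$ points $b$ with $C+b\in\F$ becomes the new $i$th coordinate with probability $1/s$. With the remaining probability $1-d(C)/s$ we abort.

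The transition matrix of each step is symmetric, with row sums at most $1$. So at all times each tuple has probability at most $1/|L|$, and the total probability of aborting is at most
$$
\frac1{\deg(v)}\sum_{F\ni v}\ \sum_{z\in F-v}\Big(1-\frac{d(F-z)}s\Big)=\frac{\Delta_v}{s\deg(v)}\;.
$$
On the other hand, the initial and final tuples determine the whole walk. So from any initial tuple, the probability of not aborting is at most $|L|/s^{r-1}<1-n^{-1/2}$. It follows that $\deg(v)\le\sqrt n\,\Delta_v/s$. Summing over $v\notin Y$ and using Lemma~\ref{lem:degrees}, we get $|\Fout|=O(n^{r-3/2})$.
\end{proof}

\begin{definition}
A point $x\in Y\setminus Z$ \emph{blocks} a set $Z\in\binom Yr$ if $Z-z+x\in\M$ for every $z\in Z$. We write $j(Z)$ for the number of points that block $Z$.
\end{definition}

Each point $x\in Y\setminus Z$ that does not block $Z$ gives a member of $\F$ of the form $Z-z+x$. Taking one member for each such $x$, we see that
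\begin{equation}\label{eq:unblocked}
\text{some $|Y|-r-j(Z)$ members inside $Y$ are disjointly representable by points of $Y\setminus Z$.}
\end{equation}
To count blocked sets we use the Loomis--Whitney inequality~\cite{LW}. It states that if $S$ is a finite set of $r$-tuples, and $S_i$ is the set of tuples obtained from them by deleting the $i$th coordinate, then $|S|^{r-1}\le\prod_{i=1}^r|S_i|$.

\begin{lemma}\label{lem:Y}
For large $k$ we have $|Y|=n$, and $\sum_{Z\in\binom Yr}j(Z)=o(n^r)$.
\end{lemma}
\begin{proof}
Write $y=|Y|$. The degrees sum to $r|\F|\le rN$, so $y\le(1+o(1))n$. Note that $N/k=\frac1r\binom n{r-1}$. By~(\ref{eq:large}) and Claim~\ref{cl:fewout}, the number of members inside $Y$ is at least
$$
N-\Big(\frac1r+o(1)\Big)\binom n{r-1}>N-\binom{n-1}{r-1}=\binom{n-1}r\;.
$$
Hence $y\ge n$, and
$$
|\M|\le\binom yr-N+O(n^{r-1})=O\big((y-n+1)n^{r-1}\big)\;.
$$

For $x\in Y$, let $\beta(x)$ be the number of sets of $\M$ containing $x$. By the definition of $Y$,
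$$
\beta(x)\le\binom{y-1}{r-1}-\deg(x)+|\Fout|=o(n^{r-1})\;.
$$
Apply the Loomis--Whitney inequality to the orderings of the sets blocked by $x$. Each projection has at most $(r-1)!\,\beta(x)$ elements, so $x$ blocks $O(\beta(x)^{r/(r-1)})=o(n)\cdot\beta(x)$ sets. Summing over $x$ gives
\begin{equation}\label{eq:sumj}
\sum_Zj(Z)\le o(n)\cdot|\M|=o\big((y-n+1)n^r\big)\;.
\end{equation}
Since $\F$ is $k$-free, (\ref{eq:unblocked}) gives $y-r-j(Z)\le s$, that is, $j(Z)\ge y-n$ for every $Z$. So~(\ref{eq:sumj}) implies $y-n=o(y-n+1)$. For large $k$ this forces $y=n$, and then~(\ref{eq:sumj}) is the second assertion.
\end{proof}

\subsection{Shrinking the covering}

It remains to prove that $\Fout$ is empty. Let $\D$ be the family of those $(r-1)$-subsets of $Y$ that contain $F\cap Y$ for some $F\in\Fout$. Let $\Z$ be the family of $r$-subsets of $Y$ that contain a member of $\D$, and let $\Q$ be the family of $(r-2)$-sets contained in a member of $\D$.

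\begin{claim}\label{cl:out}
Every $Z\in\Z$ has $j(Z)\ge1$, and $|\Fout|\le O(1/n)\cdot\sum_{Z\in\Z}j(Z)$.
\end{claim}
\begin{proof}
Let $P\subseteq Y$ have size $r-i$ with $i\ge1$, and suppose that the family $\F_P=\{F\setminus Y: F\in\F,\ F\cap Y=P\}$ is nonempty. Let $Z$ be any $r$-subset of $Y$ containing $P$. The sets $Z$ that arise in this way are exactly the members of $\Z$.

By~(\ref{eq:unblocked}) there are $s-j(Z)$ members inside $Y$ with representatives in $Y\setminus Z$. Members with $F\cap Y=P$ avoid these representatives, and members inside $Y$ avoid all points outside $Y$. So $j(Z)+1$ disjointly representable sets in $\F_P$ would yield $k$ disjointly representable members of $\F$. It follows that $j(Z)\ge1$, and by~(\ref{eq:crude}),
$$
|\F_P|\le(j(Z)+1)^i\le2j(Z)\,n^{i-1}\;.
$$
Averaging over the $\Omega(n^i)$ choices of $Z$ gives $|\F_P|\le O(1/n)\cdot\sum_{Z\supseteq P}j(Z)$. Now sum over $P$, noting that each $Z$ has only $2^r$ subsets.
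\end{proof}

A \emph{flag} is a pair $(R,x)$ such that, for some $D\in\D$, $u\in D$ and $c\in Y\setminus D$, we have $R=D-u+c$ and $x$ blocks $D+c$. Let $\Phi$ be the set of flags. Every flag satisfies $R+x\in\M$, and $R$ contains a member of $\Q$. We first show that flags are much more numerous than the members of $\Fout$, and then that a constant fraction of them can be turned into savings.

\begin{lemma}\label{lem:flags}
If $\Fout\ne\emptyset$ then $\Phi\neq\emptyset$, $|\Q|=o(|\Phi|)$ and $|\Fout|=o(|\Phi|)$.
\end{lemma}
\begin{proof}
The families $\D$ and $\Q$ are nonempty. Write a given $Q\in\Q$ as $D-u$ with $D\in\D$. For each of the $k$ points $c\in Y\setminus D$, the set $D+c$ is blocked by Claim~\ref{cl:out}, so $Q+c$ is the first coordinate of a flag. An $(r-1)$-set contains at most $r-1$ members of $\Q$, so $|\Phi|\ge k|\Q|/(r-1)$. This proves the first two assertions.

By Claim~\ref{cl:out} and Lemma~\ref{lem:Y} we have $k|\D|\le r|\Z|=o(n^r)$, so $|\D|=o(n^{r-1})$. For $x\in Y$, let $\Phi_x$ be the family of sets $R$ with $(R,x)\in\Phi$. Let $S^x$ be the set of tuples $(u_1,\ldots,u_{r-1},c)$ such that $D=\{u_1,\ldots,u_{r-1}\}\in\D$, $c\in Y\setminus D$, and $x$ blocks $D+c$. Deleting the last coordinate of such a tuple leaves an ordering of a member of $\D$. Deleting any other coordinate leaves an ordering of a member of $\Phi_x$. By the Loomis--Whitney inequality,
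$$
|S^x|\le(r-1)!\,|\D|^{1/(r-1)}\,|\Phi_x|=o(n)\cdot|\Phi_x|\;.
$$
Thus $\sum_{Z\in\Z}j(Z)\le\sum_x|S^x|\le o(n)\cdot|\Phi|$, and Claim~\ref{cl:out} completes the proof.
\end{proof}

\begin{lemma}\label{lem:shrink}
$\displaystyle\cov(n,r)\le|\M|-\frac{|\Phi|}{r2^{r+1}}+|\Q|$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:small} and~\ref{lem:Y}, $\M$ is a covering of $Y$. For each flag $(R,x)$ fix a point $u$ such that $x$ blocks $R+u$. Then the $r-1$ sets $R-z+u+x$ with $z\in R$ belong to $\M$ and differ from $R+x$. Call them the \emph{companions} of the flag. Together they cover every $(r-1)$-subset of $R+x$ other than $R$.

Mark each set of $\M$ independently with probability $1/2$. Call a flag $(R,x)$ \emph{good} if $R+x$ is marked and none of its companions is. This has probability $2^{-r}$, so we can fix a marking with at least $2^{-r}|\Phi|$ good flags. An $r$-set equals $R+x$ for at most $r$ flags. Hence there are $h\ge|\Phi|/(r2^r)$ good flags $(R_1,x_1),\ldots,(R_h,x_h)$ for which the sets $R_i+x_i$ are distinct.

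Remove these $h$ sets from $\M$. Only marked sets are removed, so all companions of these flags remain. The only $(r-1)$-sets that may now be uncovered are therefore $R_1,\ldots,R_h$. As long as two distinct uncovered sets contain the same member of $\Q$, add their union, which is an $r$-set covering both. This happens at most $h/2$ times. Every $R_i$ contains a member of $\Q$, so afterwards at most $|\Q|$ sets are uncovered, and we add one $r$-set for each. The resulting covering has at most $|\M|-h+h/2+|\Q|$ sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k$ be large and let $\F$ be a $k$-free family satisfying~(\ref{eq:large}). By Lemma~\ref{lem:Y}, $|\F|=N-|\M|+|\Fout|$. If $\Fout\ne\emptyset$, then Lemmas~\ref{lem:shrink} and~\ref{lem:flags} give
$$
|\F|\le N-\cov(n,r)-\frac{|\Phi|}{r2^{r+1}}+|\Q|+|\Fout|<N-\cov(n,r)\;,
$$
contradicting~(\ref{eq:large}). So $\F=\binom Yr\setminus\M$. By Lemma~\ref{lem:small} the family $\M$ is a covering, and by~(\ref{eq:large}) it is a smallest one. Conversely, by the same lemma every smallest covering gives a $k$-free family of size $N-\cov(n,r)$.
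\end{proof}

\section{Concluding Remarks and Open Problems}\label{sec:conclude}

\paragraph*{Fixed $k$ and large $r$:}
For fixed $k\ge4$ and $r\to\infty$, our results do not settle Conjecture~\ref{conj:FP}, even asymptotically. For $k=4$, Tur\'an's construction and Theorem~\ref{thm:general} give
$$
\Big(\frac59-o(1)\Big)\binom{r+3}3\le f(r,4)\le\Big(\frac23+o(1)\Big)\binom{r+3}3\;.
$$
The sets $T_F$ of Subsection~\ref{ssec:general} always form a $K_k^{k-1}$-free hypergraph, and one might hope that this property of an $(r,k-1)$-system already implies the conjectured bound. It does not. Blow up a $5$-cycle into five parts of size $q$. For each edge $B$ of the blow-up, let $A$ consist of all vertices outside $B$ and outside the part opposite to $B$. This is a $(4q-2,2)$-system whose second sets form a triangle-free graph. It has $5q^2$ pairs, while $\ex(4q,K_3^2)=4q^2$.

\paragraph*{A recursive bound:}
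On a ground set of size $r+k-1$, averaging over the points shows that a $k$-free family has at most $\frac{r+k-1}{r}f(r-1,k)$ members. Does this hold on every ground set? Together with the value of $f(2,k)$ and the formula of Fort and Hedlund, a positive answer would prove Conjecture~\ref{conj:FP} for $r=3$ and all $k$.

\paragraph*{The threshold $k_0$:}
We made no attempt to optimize $k_0(r)$, and several steps of the proof lose factors that are at least exponential in $r$. It would be interesting to prove Theorem~\ref{thm:main} with $k_0$ polynomial in $r$.

\end{document}
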